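\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\vol{{\rm vol}}
\def\Si{{\rm Si}}
\def\Cov{{\rm Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Maximal hyperplane sections of the unit ball of $l_p^n$ in a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazitikos and Eskenazis recently found the best dimension-free bound for hyperplane sections of the $l_p^n$-ball, $p>2$. For $p<p_0\simeq 26.265$ it is sharp only as $n\to\infty$. In a given dimension, the maximal section is conjectured to be orthogonal to $(1,1,0,\ldots,0)$ or to $(1,\ldots,1)$. We prove this for all $p>2$ if $n\ge 12$, and for all $n$ if $p\ge16$ or if $p$ is close to $2$. For $n\ge12$ the maximizer changes at exactly one value of $p$, as predicted by Eskenazis, Nayar and Tkocz.
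\end{abstract}

\maketitle

\section{Introduction and main results}

Ball \cite{B} showed that no hyperplane section of the cube is larger than the one orthogonal to $(1,1,0,\ldots,0)$. For the unit ball $B_p^n$ of $l_p^n$, Meyer and Pajor \cite{MP} found the maximal central sections for $1\le p<2$ and the minimal ones for $p>2$. The minimal ones for $1\le p<2$ are orthogonal to the main diagonals, see \cite{MP} and Koldobsky \cite{K}. This paper concerns the remaining problem, the maximal sections for $p>2$.

For $a\in S^{n-1}$ and $1\le k\le n$ put
$$A_{n,p}(a):=\frac{\vol_{n-1}(B_p^n\cap a^\perp)}{\vol_{n-1}(B_p^{n-1})},\qquad a^{(k)}:=\frac1{\sqrt k}(\underbrace{1,\ldots,1}_k,0,\ldots,0).$$
We always take $a_1\ge\dots\ge a_n\ge0$. One has
$$A_{n,p}(a^{(2)})=2^{\frac12-\frac1p},\qquad \lim_{n\to\infty}A_{n,p}(a^{(n)})=G_p:=\Big(\frac6\pi\frac{\Gamma(1+1/p)^3}{\Gamma(1+3/p)}\Big)^{1/2}.$$
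Oleszkiewicz \cite{O} observed that the second value exceeds the first precisely for $2<p<p_0\simeq26.265$. Eskenazis, Nayar and Tkocz \cite{ENT} proved
\begin{equation}\label{free}
A_{n,p}(a)\le\max\big(2^{\frac12-\frac1p},G_p\big)
\end{equation}
for $p\ge10^{15}$. K\"onig \cite{Ko} obtained \eqref{free} for $p>20$ not too close to an even integer, outside a short interval of values of $a_1$ above $1/\sqrt2$. Brazitikos and Eskenazis \cite{BE} then proved \eqref{free} for all $p>2$ and all $a$.

This gives the maximal section for $p\ge p_0$. For $p<p_0$ it does not give the maximum in any fixed dimension $n\ge3$. The expected answer is
\begin{equation}\label{conj}
A_{n,p}(a)\le\max\big(A_{n,p}(a^{(2)}),\,A_{n,p}(a^{(n)})\big),
\end{equation}
see \cite[Conjecture 2]{NT}, \cite[Conjecture 1]{ENT} and \cite[Section 2]{Ko}. The conjecture in \cite{ENT} also asserts that there is a single transition point in each dimension. Our main results are the following.

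\begin{theorem}\label{th1}
There is $\varepsilon_0>0$ with the following property. Let $2<p<\infty$ and $n\ge2$, and suppose that $n\ge12$, or $p\ge16$, or $p<2+\varepsilon_0$. Then \eqref{conj} holds for all $a\in S^{n-1}$, and it is strict for $a\notin\{a^{(2)},a^{(n)}\}$.
\end{theorem}

\begin{theorem}\label{th2}
For every $n\ge12$ there is a number $p_0(n)$ such that the only maximizer of $A_{n,p}$ is $a^{(n)}$ if $2<p<p_0(n)$, and $a^{(2)}$ if $p>p_0(n)$. We have $14<p_0(12)<16$. The sequence $p_0(n)$ increases strictly to $p_0$, and $n(p_0-p_0(n))\to C\simeq195$.
\end{theorem}

Thus the conjecture of \cite{ENT} is true for all $n\ge12$. We do not prove \eqref{conj} for $3\le n\le11$ and $2+\varepsilon_0\le p<16$, and $\varepsilon_0$ is not explicit. Inequality \eqref{free} is not used below. It follows from Theorem \ref{th1} by adding zero coordinates and letting $n\to\infty$.

The proof starts from the Fourier formula for $A_{n,p}$, as in \cite{B,Ko,BE}. In Section 2 we state a technical theorem and deduce the main results from it. In Section 3 we study the Fourier transform $\gamma_p$ of $\exp(-|r|^p)$. A functional differential equation shows that a power of $\gamma_p(\sqrt z)$ is concave up to the first zero. This part of the Fourier integral therefore favours the diagonal. For $p\ge5$ the rest is bounded by an explicit multiple of its value at $a^{(2)}$, see Proposition \ref{split}. In Section 4 we compare the two parts and find that a maximizer other than $a^{(2)}$ lies near the diagonal. There a derivative estimate forces its coordinates to be equal.

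\section{Formulas and proofs}

Throughout, $x:=\frac12-\frac1p$, $\Psi:=(\ln\Gamma)'$ and
$$\gamma_p(s):=\frac1{\Gamma(1+1/p)}\int_0^\infty\cos(sr)e^{-r^p}dr .$$

\begin{proposition}
For $2\le p<\infty$ and $a\in S^{n-1}$,
\begin{gather}
A_{n,p}(a)=\frac{\int_{a^\perp}\exp(-\|y\|_p^p)\,dy}{(2\Gamma(1+1/p))^{n-1}}=\frac2\pi\Gamma\Big(1+\frac1p\Big)\int_0^\infty\prod_{j=1}^n\gamma_p(a_js)\,ds,\label{formula}\\
1\le A_{n,p}(a)\le(a_1^p+a_2^p)^{-1/p},\label{two}\\
\ln A_{n,p}(a)\le-x\sum_{j=1}^n(1-a_j^2)\ln(1-a_j^2).\label{barthe}
\end{gather}
\end{proposition}

These facts are known. For \eqref{formula} and the lower bound in \eqref{two} see \cite{MP} and \cite[Theorem 3.2]{K}. By \eqref{formula}, $A_{n,p}(a)$ is the density at $0$ of a sum $\sum a_jX_j$ of i.i.d.\ symmetric log-concave variables. Deleting summands can only increase this value, which gives the upper bound in \eqref{two}, cf.\ \cite{ENT}. Inequality \eqref{barthe} is due to Barthe \cite[Section 3.3]{Ba}, see also \cite[Section 2]{BE}.

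Now let $p>2$ and put
$$c_p:=\frac{\Gamma(1+3/p)}{6\Gamma(1+1/p)},\qquad\theta:=1-\frac35\frac{\Gamma(1+1/p)\Gamma(1+5/p)}{\Gamma(1+3/p)^2},\qquad\kappa:=\frac38\theta .$$
Let $\Phi(z):=\gamma_p(\sqrt{z/c_p})$ and $d\nu:=dz/\sqrt{\pi z}$ on $(0,\infty)$. With $t_j:=a_j^2$, formula \eqref{formula} becomes
$$J(t):=\frac{A_{n,p}(a)}{G_p}=\int\prod_{j=1}^n\Phi(t_jz)\,d\nu .$$
We write $t^{(k)}$ for the vector corresponding to $a^{(k)}$, and put
$$J_k:=J(t^{(k)})=\sqrt k\int\Phi^k d\nu,\qquad V(t):=\sum_{j=1}^n\Big(t_j-\frac1n\Big)^2 .$$
The following theorem is proved in Section 4.

\begin{theorem}\label{th3}
Let $2<p<\infty$ and $n\ge12$.

{\rm(a)} $1-1.11\,\kappa/n\le J_n\le(1+2\kappa/n)^{-1/2}+e^{-n}$, and $J_n=1-\kappa/n+O(n^{-2})$ uniformly in $p$.

{\rm(b)} If $t\ne t^{(2)}$ and $J(t)\ge\max(J_2,J_n)$, then $V(t)\le\frac1{50}$.

{\rm(c)} If $0<V(t)\le\frac1{50}$, then $t$ is not a local maximum of $J$ on the simplex.
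\end{theorem}

We need some properties of the constants.

\begin{lemma}\label{const}
{\rm(a)} $\theta$ increases with $p$, $0<\theta<\frac25$ and $\kappa\le x/2$. Further $0.116<\kappa<0.1163$ for $p=5$, and $\kappa>0.145$ for $p=16$.

{\rm(b)} $G_p$ increases to $\sqrt{6/\pi}$, and $G_5>1.286$. The function $\ln J_2=x\ln2-\ln G_p$ is convex in $x$ and vanishes at $x=0$, and $J_2<\sqrt{\pi/3}$. To five decimals,
$$\begin{array}{c|cccc}p&10/3&5&14&16\\\hline \ln J_2&-0.04212&-0.04381&-0.01538&-0.01166\end{array}$$

{\rm(c)} $J_2\le1-0.35\kappa$ for $p\le5$.
\end{lemma}

\begin{proof}
By \cite[Section 3]{BE}, $\theta$ is increasing and concave in $x$. At $x=0$ it vanishes and has derivative $\Psi(\frac32)+5\Psi(\frac72)-6\Psi(\frac52)=\frac43$. This gives (a). The first two $x$-derivatives of $\ln G_p$ are
$$\tfrac32\big(\Psi(1+\tfrac3p)-\Psi(1+\tfrac1p)\big)>0,\qquad \tfrac32\sum_{k\ge1}\big((k+\tfrac1p)^{-2}-3(k+\tfrac3p)^{-2}\big)<0,$$
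which gives (b). By convexity, $\ln J_2\le-0.21x$ for $x\le0.2$ and $\ln J_2\le-0.042$ for $0.2\le x\le0.3$. In both cases $\ln J_2\le-0.36\kappa$, and (c) follows.
\end{proof}

Let $Y$ have density proportional to $\exp(-\|y\|_p^p)$ on $a^\perp$. Differentiating \eqref{formula} gives
\begin{equation}\label{deriv}
\frac{\partial}{\partial x}\ln A_{n,p}(a)=(n-1)\Psi\Big(1+\frac1p\Big)-p^2\sum_{j=1}^n\E|Y_j|^p\ln|Y_j| .
\end{equation}
Let $R>0$ be a random variable such that $\sqrt{6c_p}\,R$ has density $pr^pe^{-r^p}/\Gamma(1+1/p)$. Then $\E R^2=1$.

\begin{proof}[\bf Proof of Theorem \ref{th1}]
i) Let $n\ge12$. By Theorem \ref{th3} (b) and (c), a maximizer $t\ne t^{(2)}$ has $V(t)=0$.

ii) Let $p\ge16$. Theorem \ref{th3} (a) and Lemma \ref{const} give $J_{12}<0.9882<J_2$. So $t^{(2)}$ is the only maximizer for $n=12$. Adding zero coordinates, we get the same for $n<12$.

iii) Fix $n\le11$. The substitution $y_j\mapsto y_j/a_j$ in \eqref{formula} shows that $A_{n,p}$ is smooth in $(p,t)$ when all $t_j>0$. Since $A_{n,2}=1$, the function $H_p(t):=x^{-1}\ln A_{n,p}(a)$ extends smoothly to $p=2$. There $Y_j$ is Gaussian with variance $(1-t_j)/2$, and \eqref{deriv} yields
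$$H_2(t)=-\sum_j(1-t_j)\ln(1-t_j).$$
This function has negative definite Hessian and is maximal only at $t^{(n)}$. By \eqref{barthe}, $H_p\le H_2$. Hence the maximizers of $H_p$ tend to $t^{(n)}$ as $p\downarrow2$. For $p$ close to $2$, $H_p$ is strictly concave in a fixed neighbourhood of $t^{(n)}$, and $t^{(n)}$ is a critical point by symmetry. So it is the only maximizer.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
i) We have $J_n>J_2$ for $p\le14$. For $p\le5$ this follows from Lemma \ref{const} (c) and Theorem \ref{th3} (a), and for $5\le p\le14$ from $J_2<0.985<J_n$. At $p=p_0$ we have $J_n<1=J_2$.

ii) We show that $J_n/J_2$ decreases strictly for $p\ge14$. Put $k=n-1$ and $g(r):=\int\cos(r\sqrt{6z})\Phi^kd\nu$. For $a=a^{(n)}$ the density of $Y_1$ is proportional to $e^{-|y|^p}g(y/\sqrt{6c_p})$, and $\E\|Y\|_p^p=k/p$. Since $p\,\E\ln(\sqrt{6c_p}R)=\Psi(1+1/p)$, formula \eqref{deriv} reads
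$$\frac{\partial}{\partial x}\ln A_{n,p}(a^{(n)})=-kp\,\frac{\Cov(\ln R,g(R))}{\E g(R)} .$$
As a function of $r^2$, $g$ has Lipschitz constant at most $\ell:=3\int z|\Phi|^kd\nu$. By Proposition \ref{lobe} and Lemma \ref{decay} below,
$$\ell\le\tfrac32k^{-3/2}+13e^{-3k/2}\le1.51\,k^{-3/2}.$$
By \eqref{two}, $g(0)=k^{-1/2}J_k\ge0.72\,k^{-1/2}$. So $\E g(R)\ge g(0)-\ell\ge0.58\,k^{-1/2}$. Finally,
$$p\,\Cov(\ln R,R^2)=\Psi(1+\tfrac3p)-\Psi(1+\tfrac1p)\le\frac{\pi^2}{3p}.$$
The derivative is therefore at most $8.6/p<\ln2=\frac\partial{\partial x}\ln A_{n,p}(a^{(2)})$.

iii) Hence $J_n=J_2$ has a unique solution $p_0(n)\in(14,p_0)$, and Theorem \ref{th1} identifies the maximizers. We saw above that $J_{12}<J_2$ at $p=16$. At $p=p_0(n)$, Theorem \ref{th1} in dimension $n+1$ gives $J_2=J_n<\max(J_2,J_{n+1})$. Thus $p_0(n+1)>p_0(n)$. Moreover $\ln J_2=-\kappa/n+O(n^{-2})$ at $p_0(n)$. This gives the limit, with $C=\kappa/\frac d{dp}\ln J_2$ evaluated at $p_0$.
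\end{proof}

\section{Shape and decay of $\gamma_p$}

Let $S(z):=\sin\sqrt{6z}/\sqrt{6z}$. Integration by parts and differentiation of $\gamma_p$ give, respectively,
\begin{equation}\label{mix}
\Phi(z)=\E S(R^2z),\qquad-\Phi'(z)=\E\,h(R)S(R^2z),
\end{equation}
where $h(r):=r^{2-p}/\E R^{2-p}$ is decreasing. We use the following elementary properties of $S$. It is convex and decreasing up to the point $z_*\simeq3.365$ of its global minimum, and
\begin{equation}\label{S}
-0.218\le S\le1,\qquad-1\le S'\le0.087,\qquad|zS'(z)|\le0.61 .
\end{equation}
By \eqref{mix}, $\Phi$ satisfies \eqref{S} too. Jensen's inequality for the convex minorant $S(\min(z,z_*))$ of $S$ shows that
\begin{equation}\label{sinc}
\Phi\ge S\quad\text{on }[0,\pi^2/6].
\end{equation}
Let $\zeta\ge\pi^2/6$ be the first zero of $\Phi$, which will turn out to be finite. Put
$$\Phi_0:=\Phi\,1_{[0,\zeta)},\qquad\psi:=-\Phi'/\Phi,\qquad Q(z):=(1-\theta z)_+^{1/\theta}.$$
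The envelope $Q$ was introduced in \cite[Section 3]{BE}, where $\Phi\le Q$ is proved on an initial interval. The Beta integral in the next proof also appears there.

\begin{proposition}\label{lobe}
On $[0,\zeta)$ we have $\psi'\ge\theta\psi^2$, that is, $\Phi^\theta$ is concave. Moreover $\psi(z)\ge(1-\theta z)^{-1}$ there, and for all $z\ge0$
\begin{equation}\label{env}
\frac{e^{-(1-\theta)z}-\theta}{1-\theta}\le\Phi_0(z)\le Q(z)\le e^{-z}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U\in(0,1)$ be such that $U^{p/2}$ has the Beta$(\frac3p,1-\frac2p)$ distribution. We have $\Phi(z)=\sum_k(-1)^kb_kz^k$, where
$$b_k=\frac{\Gamma(\frac{2k+1}p)}{(2k)!\,\Gamma(\frac1p)\,c_p^k},\qquad\frac{(k+1)b_{k+1}}{b_k}=\frac{\Gamma(\frac{2k+3}p)\Gamma(1+\frac1p)}{\Gamma(1+\frac{2k+1}p)\Gamma(\frac3p)}=\E U^k .$$
Hence $\E U=1-\theta$ and
\begin{equation}\label{panto}
\Phi'(z)=-\E\,\Phi(Uz),\qquad z\ge0 .
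\end{equation}
So $\Phi$ is decreasing and convex on $[0,\zeta)$, and there
$$\psi'(z)=\E\big[(\psi(z)-U\psi(Uz))\Phi(Uz)\big]/\Phi(z).$$
We have $\psi(0)=1$ and $\psi'(0)=\theta>0$. At a first zero of $\psi'$ the right side would be positive. Thus $\psi$ is increasing. Both $1-u$ and $\Phi(uz)$ decrease in $u$, so Chebyshev's inequality gives
$$\psi'(z)\ge\psi(z)\,\E[(1-U)\Phi(Uz)]/\Phi(z)\ge\theta\psi(z)^2 .$$
Integrating, we get $1/\psi\le1-\theta z$, $\zeta\le1/\theta$ and $\Phi_0\le Q$. By convexity $\Phi(uz)\le u\Phi(z)+1-u$. So $-\Phi'\le(1-\theta)\Phi+\theta$ on $[0,\zeta)$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{decay}
For $z\ge\zeta$ we have $|\Phi(z)|\le e^{-3/2}\min(1,2/\sqrt z)$ and $|\Phi(z)|\le1.42\,\theta$.
\end{lemma}

\begin{proof}
If $\zeta\le z\le4$, then $-0.218\le\Phi(z)\le0.087(4-\pi^2/6)$, so $|\Phi(z)|<e^{-3/2}$. Let $z\ge4$. For $p\ge5$, one integration by parts in $\gamma_p$ gives
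$$|\Phi(z)|\le\frac1{G_p\sqrt{\pi z}}\le\frac{0.44}{\sqrt z}.$$
For $p\le5$ we integrate by parts twice. The function $r^{p-1}e^{-r^p}$ is unimodal and at most $(2e)^{-1/2}$, so
$$|\Phi(z)|\le\frac{\Gamma(3/p)}{\sqrt{2e}\,\Gamma(1+1/p)^2\,z}\le\frac{0.82}z .$$
Both bounds are smaller than $2e^{-3/2}/\sqrt z$.

By \eqref{S}, $|\Phi(z)-\Phi(uz)|\le\min(1.22,\,0.61\ln\frac1u)\le1.42(1-u)$ for $0<u\le1$. Then \eqref{panto} gives $|\Phi'+\Phi|\le1.42\,\theta$. Now integrate $(e^z\Phi)'$ from $\zeta$ to $z$.
\end{proof}

Let $\Si$ be the sine integral. By \eqref{sinc}, $\sqrt2\int\Phi_0^2d\nu\ge2\,\Si(2\pi)/\sqrt{3\pi}>0.9238$. Therefore
\begin{equation}\label{T}
T:=\sqrt2\int_\zeta^\infty\Phi^2d\nu=J_2-\sqrt2\int\Phi_0^2\,d\nu\le J_2-0.9238<0.1 .
\end{equation}

\begin{lemma}\label{gibbs}
If $p\ge5$, then $\int_\zeta^Z\Phi\,d\nu\le0$ for all $Z\ge\zeta$.
\end{lemma}

\begin{proof}
With $s=\sqrt{Z/c_p}$ and $\lambda=s^{-p}$ we have
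$$H(Z):=\frac\pi2G_p\int_0^Z\Phi\,d\nu=\int_0^\infty\Si(sr)\,pr^{p-1}e^{-r^p}dr=\lambda\int_0^\infty\Si(y^{1/p})e^{-\lambda y}dy .$$
By \eqref{sinc},
$$c:=H(\zeta)\ge G_p\sqrt{\pi/6}\;\Si(\pi)>1.72>\Si(3\pi)=\max_{r\ge2\pi}\Si(r).$$
So $\Si-c$ changes sign at most twice. The number of zeros of a Laplace transform, counted with multiplicity, is at most the number of sign changes of the transformed function \cite[Part V, No.~80]{PS}. Since $\zeta$ is a double zero of $H-c$, there is no other zero. As $H(\infty)=\pi/2<c$, the claim follows.
\end{proof}

\begin{lemma}\label{wronski}
For $y\ge z\ge0$ let $W(y,z):=\Phi(y)\Phi'(z)-\Phi'(y)\Phi(z)$. Then
$$-0.087\,\theta(y-z)\le W(y,z)\le\theta(y-z).$$
If $y<\zeta$, then also $W(y,z)\ge\theta(y-z)\Phi(y)\Phi(z)$.
\end{lemma}

\begin{proof}
The last claim follows from $\psi'\ge\theta$. Let $\tilde R$ be an independent copy of $R$. By \eqref{mix},
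$$W(y,z)=\E\,1_{R<\tilde R}\,\big(h(R)-h(\tilde R)\big)\big[S(R^2y)S(\tilde R^2z)-S(\tilde R^2y)S(R^2z)\big].$$
We have $S(\alpha)S(\beta)=\frac12\int_{-1}^1S(\alpha+\beta+2\xi\sqrt{\alpha\beta})\,d\xi$. For the two products in the bracket, the arguments in this formula differ by $D:=(\tilde R^2-R^2)(y-z)$. By \eqref{S} the bracket lies between $-0.087D$ and $D$. Finally,
$$\E\,1_{R<\tilde R}\big(h(R)-h(\tilde R)\big)(\tilde R^2-R^2)=1-\E\,h(R)R^2=1-\Phi''(0)=\theta .\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th3}}

Put $q_u:=\sqrt u\int Q^ud\nu$ and $M(t):=\int\prod_j\Phi_0(t_jz)\,d\nu$. For $0<s\le\frac12$ let
$$\tau(s):=(2s)^{-1/2}e^{3-\frac3{2s}},\qquad\text{so that}\qquad\tau''(s)=\tfrac34(3-6s+s^2)s^{-4}\tau(s).$$
The function $\tau$ is convex and increases from $0$ to $1$.

\begin{lemma}\label{Qint}
{\rm(a)} $(1+\kappa/u)^{-1}\le q_u\le(1+2\kappa/u)^{-1/2}\le1-\kappa/(u+\frac32\kappa)$. Consequently
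\begin{equation}\label{MQ}
M(t)\le\int\prod_jQ(t_jz)\,d\nu\le1-\kappa\sum_j\frac{t_j^2}{1+0.225\,t_j}.
\end{equation}

{\rm(b)} For $0<\eta\le e^{-3/2}$ and $v\ge0$,
$$\sqrt2\int Q^2(\eta^v-Q^v)_+\,d\nu\le0.752\,\frac{\eta^{2+\theta}}{2+\theta}\cdot\frac{v\,\eta^v}{2+v}.$$
\end{lemma}

\begin{proof}
(a) With $y=u/\theta$ we have $q_u=\sqrt y\,\Gamma(y+1)/\Gamma(y+\frac32)$. Apply the inequality $\Gamma(w+1)>\sqrt{w+1/4}\,\Gamma(w+\frac12)$, see \cite{W}, to $w=y+\frac12$ and $w=y+1$. This gives
$$1+\frac3{4y}\le q_u^{-2}\le\frac{(y+1)^2}{y(y+5/4)}\le\Big(1+\frac3{8y}\Big)^2 .$$
For \eqref{MQ} use $\prod Q(t_jz)\le\sum t_jQ(t_jz)^{1/t_j}$ and $\kappa<0.15$.

(b) Where $Q\le\eta$ we have $z\ge(1-e^{-0.6})/0.4$, so $\sqrt{2/(\pi z)}\le0.752$. The substitution $w=Q(z)$ bounds the left side by $0.752\int_0^\eta w^{1+\theta}(\eta^v-w^v)\,dw$.
\end{proof}

The next estimate is an equality at $t^{(2)}$ and needs no restriction on $t_1$.

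\begin{proposition}\label{split}
If $p\ge5$ and $t_2>0$, then
$$J(t)\le M(t)+(4t_1t_2)^{-1/4}\exp\Big(-\frac32\,\frac{1-t_1-t_2}{t_2}\Big)\,T .$$
\end{proposition}

\begin{proof}
The integral over $[0,\zeta/t_1]$ equals $M(t)$. On $[\zeta/t_1,\zeta/t_2]$ the function $\prod_{j\ge2}\Phi(t_jz)$ is nonnegative and decreasing. By the second mean value theorem and Lemma \ref{gibbs}, this interval contributes at most $0$. For $z\ge\zeta/t_2$ and $j\ge3$ we have
$$|\Phi(t_jz)|\le e^{-\min(t_jz,3/2)}\le e^{-3t_j/(2t_2)}.$$
Apply the Cauchy--Schwarz inequality to the first two factors.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3} (a)]
By convexity, $\Phi_0^n\ge ne^{-(n-1)z}\Phi_0-(n-1)e^{-nz}$. With \eqref{env} this gives
\begin{align*}
M(t^{(n)})&\ge\frac n{1-\theta}\Big[\Big(1-\frac\theta n\Big)^{-1/2}-\theta\Big(1-\frac1n\Big)^{-1/2}\Big]-(n-1)\\
&=1-\sum_{k\ge2}\binom{2k}k\frac{\theta+\dots+\theta^{k-1}}{4^kn^{k-1}}\ \ge\ 1-1.107\,\frac\kappa n ,
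\end{align*}
since $n\ge12$ and $\theta<\frac25$. Also $M(t^{(n)})\le q_n$. By Lemma \ref{decay} and \eqref{T},
$$|J_n-M(t^{(n)})|\le\sqrt{n/2}\;T\sup_{z\ge\zeta}|\Phi(z)|^{n-2}\le\min\big(e^{-n},10^{-3}\kappa/n\big).$$
All claims in (a) follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3} (b)]
Let $t\ne t^{(2)}$ satisfy $J(t)\ge\max(J_2,J_n)$. By (a), $J_n\ge1-0.0925\kappa$.

\medskip
(i) \emph{Let $p\le5$ and $t_1\le\frac12$.} Put $\eta:=\min(e^{-3/2},1.42\,\theta)$, so that $|\Phi|\le\max(Q,\eta)$. For $0<s\le\frac12$, $u=1/s$ and $v=u-2$ we get
$$|\Phi|^u-\eta^v\Phi^2\le Q^2(Q^v-\eta^v)_+=Q^u-\eta^vQ^2+Q^2(\eta^v-Q^v)_+ .$$
We have $J_2-q_2\le0.15\kappa$ by Lemmas \ref{const} (c) and \ref{Qint} (a), and $0.376\,\eta^2\le0.32\kappa$. Integrating and using Lemma \ref{Qint}, we find
$$\sqrt u\int|\Phi|^ud\nu\le1-\kappa\,\delta(s),\qquad\delta(s):=\frac s{1+0.175s}-(0.47-0.64s)\,\tau(s).$$
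We claim that $\delta(s)\ge0.91\min(s,0.22)$. Bound the factor of $\tau$ by $0.33$ on $[0.22,\frac13]$ and by $0.257$ on $[\frac13,\frac12]$. This gives concave minorants of $\delta$ that exceed $0.2002$ at the endpoints. On $(0,0.22]$ the quotient $\delta(s)/s$ decreases. This proves the claim.

As in \cite{H}, we use $\prod|\Phi(t_jz)|\le\sum t_j|\Phi(t_jz)|^{1/t_j}$. Thus every vector with $t_1\le\frac12$, in any dimension, satisfies
\begin{equation}\label{small}
J(t)\le1-0.91\,\kappa\sum_jt_j\min(t_j,0.22).
\end{equation}
For our $t$ the sum is therefore at most $1.22/n$. Suppose that the $t_j>0.22$ have total mass $m>0$. Then the sum is at least
$$0.22m+\frac{(1-m)^2}{n-1}\ge0.22^2+\frac{0.78^2}{n-1}>\frac{1.22}n,$$
a contradiction. So $\sum t_j^2\le1.22/n$ and $V(t)\le0.22/n<\frac1{50}$.

\medskip
(ii) \emph{The case $p\le5$, $t_1>\frac12$ does not occur.} We use two devices from \cite{BE}: Barthe's bound, and doubling the remaining coordinates. By \eqref{barthe},
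$$\ln J(t)\le\ln J_2+x\,b(t_1),\qquad b(s):=(1-s)(1-\ln(1-s))-\ln2 .$$
Here $b$ is decreasing, $b(\frac12)<0.154$ and $b(0.58)<0.092$. On the other hand, $\ln J(t)\ge\ln J_n\ge-0.047x$. By Lemma \ref{const}, $\ln J_2\le-0.21x$ for $x\le0.2$, and $\ln J_2\le-0.146x$ for $x\le0.3$. It follows that $0.2<x\le0.3$ and $t_1<0.58$.

Let $\tilde t$ contain each number $t_j/(2-2t_1)$, $j\ge2$, twice. Then $J(\tilde t)\le1$ by \eqref{small}. The Cauchy--Schwarz inequality gives the contradiction
$$J(t)\le\big(4t_1(1-t_1)\big)^{-1/4}\sqrt{J_2\,J(\tilde t)}\le1.0066\,e^{-0.021}<0.986<J_n .$$

\medskip
(iii) \emph{From now on let $p\ge5$}, so that $\theta>0.3$ and $0.116<\kappa<0.15$. Since $A_{n,p}(a^{(1)})=1$, we have $t_2>0$. Write
$$t_{1,2}=\sigma(1\pm y),\quad\varepsilon=1-2\sigma,\quad v=\varepsilon/\sigma,\quad\tau=\tau(\sigma),\quad t'=(\sigma,\sigma,t_3,\ldots,t_n).$$
From $J(t)\ge J_2$, \eqref{two} and the power mean inequality we get $t_1^2+t_2^2\le\frac12$, that is, $y^2\le v+v^2/4$. In particular $v>0$ and $\tau<1$. We claim that
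\begin{equation}\label{sym}
J(t)\le M(t')+\tau T .
\end{equation}
The coefficient of $T$ in Proposition \ref{split} is
$$\tau\,(1-y^2)^{-1/4}\exp\Big(-\frac{3vy}{2(1-y)}\Big)\le\tau\exp\Big(\frac{y(y-6v)}{4(1-y)}\Big).$$
Therefore
\begin{equation}\label{nosym}
J(t)\le M(t)+\tau T\qquad\text{if }y\le6v .
\end{equation}
In this case \eqref{sym} follows, because $\Phi_0$ is log-concave.

If $y>6v$, then $v<0.028$ and $y^2<0.0282$. The term with $T$ then exceeds $\tau T$ by at most $0.026\,y^2(2\sigma)^{-1/2}$. The tangent to the concave function $\Phi^\theta$ at $z<\zeta$ gives
$$\Phi_0(z+yz)\Phi_0(z-yz)\le\Phi(z)^2e^{-\theta\psi(z)^2y^2z^2}\le\Phi(z)^2e^{-0.3(1+0.6z)y^2z^2}.$$
For $z\le\pi^2/6$ the last exponent has modulus below $0.046$, and
$$g(z):=\prod_{j\ge3}\Phi_0(t_jz/\sigma)\ge1-vz\ge0.953 .$$
By \eqref{sinc} and the substitution $z=s^2/6$,
$$\sqrt{2\sigma}\,\big(M(t')-M(t)\big)\ge\frac{0.93\cdot0.3\,y^2}{18\sqrt{3\pi}}\int_0^\pi\Big(s^2+\frac{s^4}{10}\Big)\sin^2s\,ds\ge0.03\,y^2,$$
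as the integral exceeds $6.12$. This proves \eqref{sym}.

Insert $T=J_2-\sqrt2\int\Phi_0^2d\nu$ into \eqref{sym}. Since $J(t)\ge\tau J_2+(1-\tau)J_n$ and $\Phi_0\le Q$, we obtain
\begin{equation}\label{key}
(1-\tau)J_n\le K:=\sigma^{-1/2}\int Q^2\big(g-e^{-3v/2}\big)_+\,d\nu .
\end{equation}

\medskip
(iv) \emph{The case $\frac38\le\sigma<\frac12$ does not occur.} Since $g\le e^{-vz}$,
$$K\le\sigma^{-1/2}\int Q^2e^{-vz}d\nu-\tau q_2+\tau v\sqrt2\int_{3/2}^\infty Q^2\,(z-\tfrac32)\,d\nu .$$
Convexity of $\tau$ gives $\tau v\le2\varepsilon$ and $1-\tau\ge2.3\,\varepsilon$. As $Q$ decreases with $\theta$, we may put $\theta=0.3$ in the last term. It is then at most
$$2\varepsilon\cdot\frac2{\sqrt{3\pi}}\cdot\frac{0.55^{26/3}}{2.3\cdot2.6}\le0.00054\,(1-\tau).$$
Under the probability measure proportional to $Q^2d\nu$, the variable $\theta z$ is Beta$(\frac12,\frac2\theta+1)$, and $z$ has mean $\mu=1/(4+8\kappa)$. Multiplying this Beta variable by an independent Gamma$(\frac2\theta+\frac32)$ variable gives a Gamma$(\frac12)$ variable. So $\E e^{-vz}\le(1+2\mu v)^{-1/2}$ by Jensen's inequality. The first term is therefore at most
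$$q_2\Big(1-\frac{2\kappa\varepsilon}{1+2\kappa}\Big)^{-1/2}\le q_2\Big(1+\frac{\kappa\varepsilon}{1+1.5\kappa}\Big)\le q_2\big(1+0.371\,\kappa(1-\tau)\big).$$
Hence
$$\frac K{1-\tau}\le\frac{1+0.371\kappa}{\sqrt{1+\kappa}}+0.00054<1-0.0925\kappa\le J_n .$$
The middle expression is convex in $\kappa$, so the strict inequality need only be checked at $\kappa=0.116$ and $\kappa=0.15$. This contradicts \eqref{key}.

\medskip
(v) \emph{The case $\frac15\le\sigma\le\frac38$ does not occur.} We have $g\le\prod_{j\ge3}Q(t_jz/\sigma)$, and this product is at least $Q^v$ by log-concavity. Lemma \ref{Qint} (b) with $\eta=e^{-3/2}$ gives
$$K\le\int\prod_jQ(t'_jz)\,d\nu-\tau q_2+0.09\,\kappa\,\tau\varepsilon .$$
Also $1-q_2\le0.473\kappa$. By \eqref{MQ}, \eqref{key} and Jensen's inequality for the terms $j\ge3$,
$$\frac{2\sigma^2}{1+0.225\sigma}+\frac{\varepsilon^2}n\le\tau(0.473+0.09\varepsilon)+(1-\tau)\frac{1.11}n .$$
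Since $1-\tau\ge\varepsilon$, this remains true with $n$ replaced by $12$. Thus
$$\Delta(\sigma):=\frac{2\sigma^2}{1+0.225\sigma}+\frac{(1-2\sigma)^2}{12}-0.0925-(0.4705-0.18\sigma)\tau(\sigma)\le0 .$$
On $[\frac15,\frac38]$ we have $\tau'\le4$. Also $\tau''\ge14$, because $\tau''$ is log-concave and this holds at both endpoints. So $\Delta''\le4.18-0.403\cdot14+0.36\cdot4<0$. But $\Delta(\frac15)>0.006$ and $\Delta(\frac38)>0.0008$, a contradiction.

\medskip
(vi) \emph{Let $\sigma<\frac15$.} Then \eqref{nosym} applies, $\tau<0.0176$ and $t_1<0.4$. By \eqref{T}, $T\le J(t)-0.9238$. Hence $(1-\tau)J_n\le M(t)-0.9238\,\tau$, and \eqref{MQ} gives
$$\sum_j\frac{t_j^2}{1+0.225\,t_j}\le(1-\tau)\frac{1.11}n+0.657\,\tau .$$
The function $s^2/(1+cs)$ exceeds its tangent at $s_0$ by $(s-s_0)^2(1+cs_0)^{-2}(1+cs)^{-1}$. So the left side is at least $(n+0.225)^{-1}+0.88\,V(t)$, and
\begin{equation}\label{V}
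0.88\,V(t)\le0.0108+0.565\,\tau(\sigma).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{top}
t_1\le\tfrac1n+\sqrt{(1-\tfrac1n)V(t)},\qquad\tfrac12(t_1+t_2)\le\tfrac1n+\sqrt{(\tfrac12-\tfrac1n)V(t)} .
\end{equation}
For a given value of $V$, both bounds are largest at $n=12$. Now \eqref{V} gives $V(t)<0.0236$. Hence $\sigma<0.183$ and $\tau<0.0092$. A second use of \eqref{V} gives $V(t)<\frac1{50}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3} (c)]
We have $t_1>t_n$ and $P:=\sum t_j^2\le\frac1{12}+\frac1{50}$. By \eqref{top}, $t_1<0.2188$ and $t_2<0.1747$. Put $\Pi(z):=\prod_{j=2}^{n-1}\Phi(t_jz)$ and
$$\Lambda(w):=\begin{cases}w-w^2/6,&0\le w\le3,\\ 3/2,&3\le w\le4,\\ 3/2+\frac12\ln(w/4),&w\ge4.\end{cases}$$
By \eqref{env} and Lemma \ref{decay}, $|\Phi|\le e^{-\Lambda}$. The function $\Lambda$ is nondecreasing, and $\Lambda(w)/w$ is convex and decreasing.

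Let $m:=1-t_1-t_n>0.697$ and $N:=m^2/\sum_{j=2}^{n-1}t_j^2$. The Cauchy--Schwarz inequality gives $1\le(N+2)P$, so $N>7.6$. Jensen's inequality with weights $t_j/m$ yields
$$\sum_{j=2}^{n-1}\Lambda(t_jz)\ge N\Lambda(mz/N)\ge7.6\,\Lambda(z/11).$$
Thus $z^{3/2}|\Pi(z)|\le F(z):=z^{3/2}e^{-7.6\Lambda(z/11)}$. In particular we may differentiate under the integral:
$$\frac{\partial J}{\partial t_n}-\frac{\partial J}{\partial t_1}=\int z\,W(t_1z,t_nz)\,\Pi(z)\,d\nu .$$
We have $t_1z<\zeta$ for $z\le7.5$, and $\Pi(z)\ge0$ for $z\le9.4$. By Lemma \ref{wronski}, the integral is at least $\theta(t_1-t_n)/\sqrt\pi$ times
\begin{equation}\label{last}
\int_0^{4.5}z^{3/2}\prod_{j=1}^n\Phi(t_jz)\,dz-0.087\int_{7.5}^{9.4}F\,dz-\int_{9.4}^\infty F\,dz .
\end{equation}

The Taylor coefficients of $-\ln S$ are nonnegative, and $-\ln S(1)<1.35$. So $\Phi(w)\ge S(w)\ge e^{-w-0.35w^2}$ on $[0,1]$. The first term in \eqref{last} is therefore at least $\int_0^{4.5}z^{3/2}e^{-1.17z}dz>0.8$.

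The function $F$ decreases on $[7.5,9.4]$ and is log-convex on $[9.4,33]$. Its values at $7.5$, $9.4$, $14$, $22$, $33$ are below $0.21$, $0.11$, $0.026$, $0.005$, $0.003$. The trapezoidal rule gives $\int_{9.4}^{33}F<0.481$, and direct integration gives $\int_{33}^\infty F<0.141$. So the subtracted terms in \eqref{last} add up to less than $0.66$.

Hence \eqref{last} is positive, and moving a little mass from $t_1$ to $t_n$ increases $J$.
\end{proof}

\end{document}
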